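# A short proof of Mertens' theorems on necklicial nerves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mertens proved that nerves generated by monoidal functors on necklaces lift to templicial objects. He also computed their left adjoints and gave criteria for them to be quasi-categories and to carry Frobenius structures. We derive these theorems from one identity, which says that cutting a necklace at a vertex commutes with necklace maps. The proofs use no Day convolution, and the lifting theorem needs neither a left adjoint nor tensors in the enriching category.

## 1. Results and earlier work

Let $(\mathcal V,\otimes,I)$ be a cocomplete, finitely complete, symmetric monoidal closed category, and put $F(S)=\coprod_S I$ for a set $S$. Let $\mathcal W$ be a monoidal $\mathcal V$-category with hom-objects $[-,-]$. We assume that its underlying category is cocomplete and that its tensor product preserves colimits in each variable.

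Let $\mathrm{Nec}$ be the category of necklaces. A colax monoidal functor $D:\mathrm{Nec}\to\mathcal W$ assigns to each small $\mathcal W$-category $C$ a simplicial set $N^DC$ and a templicial object $N^D_{\mathcal V}C$. Write $\tilde U$ for the underlying simplicial set of a templicial object, and $\iota:\mathrm{Nec}_-\to\mathrm{Nec}$ for the inclusion of the active surjections. All definitions are recalled below.

The following statements contain the three main theorems of Mertens [M].

**Theorem A.** *There is a fully faithful functor*
$$\Phi:\mathrm{StrMon}(\mathrm{Nec},\mathcal W)\to\mathrm{Fun}(\mathbf\Delta,\mathcal W\mathrm{Cat})$$
*such that $N^DC=\mathcal W\mathrm{Cat}(\Phi(D)^\bullet,C)$ for strong monoidal $D$. For every colax monoidal $D$ there is an isomorphism $\tilde UN^D_{\mathcal V}C\cong N^DC$, natural in $C$ and $D$.*

**Theorem B.** *Let $D$ be strong monoidal and let $L^D$ be the left adjoint of $N^D$. Let $\pi:\mathcal W\to\mathcal E$ be a colimit-preserving functor to a cocomplete category, with $\pi D\cong\mathrm{Lan}_\iota D'$ for some $D':\mathrm{Nec}_-\to\mathcal E$. For a simplicial set $K$ with vertices $a,b$, there is a canonical isomorphism*
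$$\pi\big(L^D(K)(a,b)\big)\cong\coprod_{T\in\mathrm{Nec}}\ \coprod_{K^{nd}_T(a,b)}D'T .$$
*Here $K^{nd}_T(a,b)$ is the set of maps $T\to K$ from $a$ to $b$ that send every bead to a non-degenerate simplex. For $\mathcal E=\mathcal V$, the inner coproduct is $F(K^{nd}_T(a,b))\otimes D'T$.*

**Theorem C.** *Let $D$ be colax monoidal.*

1. *Suppose that for all $0<j<n$ and all objects $a,b$ of $C$, every map $\operatorname{colim}_{T\to\Lambda^n_j}DT\to C(a,b)$ extends to $D\Delta^n$. The colimit is over necklaces from $0$ to $n$. Then $N^D_{\mathcal V}C$ is a quasi-category in $\mathcal V$, and $N^DC$ is a quasi-category.*
2. *If $D$ extends to a colax monoidal functor on the extended necklace category $\overline{\mathrm{Nec}}$, then $N^D_{\mathcal V}C$ has a Frobenius structure, natural in $C$.*

### The known proofs

I know of no proof in this generality other than that of [M], whose arXiv numbering I follow. It builds on Lowen and Mertens [LM] and makes a further assumption:

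**(T)** $\mathcal W$ is tensored over $\mathcal V$, and the canonical maps $(V\otimes V')\cdot(W\otimes W')\to(V\cdot W)\otimes(V'\cdot W')$ are invertible.

The proof runs as follows.

- For A, one uses (T) to show that a weighted colimit functor is strong monoidal for Day convolution. This gives a left adjoint of $N^D_{\mathcal V}$, which is then evaluated on simplices [M, 4.2, 4.6, 4.8].
- Theorem B is deduced from A, a templicial version of the formula, and a templicial Eilenberg–Zilber lemma [M, 4.13–4.17].
- Theorem C(1) is reduced to the horn-filling results [LM, 5.10, 5.13].
- For C(2), the Frobenius products are built by a separate induction, their axioms are checked by further inductions, and a second adjunction is constructed [M, 4.25–4.29].

For the homotopy coherent nerve, Theorem B is due to Dugger and Spivak [DS]. Sukowski-Bang [S] recently recovered their necklace construction from a general formula for colimits of enriched categories.

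### What is new

The proof here makes two changes.

1. **We compute maps into the ordinary nerve first** (Proposition 2). The lifting statement in A becomes a one-line calculation, without the monoidality lemma or the enriched left adjoint. Theorem B follows from the same proposition, without templicial objects.
2. **One recursion constructs all operators on the enriched nerve** (Proposition 3). Faces, degeneracies and Frobenius products are treated together, so the separate Frobenius construction and its adjunction disappear. The uniqueness used in this recursion also fills horns, without decomposing them into faces.

As a result, Theorems A–C hold without (T). In Theorem B, $\pi$ need not be enriched, preserve tensors, or land in $\mathcal V$.

Several ingredients are old. The generators in Lemma 1 are known [B; RZ], and Proposition 2 is modelled on Brown's twisting cochains [Br]. The full faithfulness argument is essentially that of [M]. The passage to non-degenerate necklaces comes from [DS], and the finite limit in §6 from [LM]. The case of identity (1) in which $k$ is a joint appears in [M, §5.7].

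From [M] and [LM] we take only the definitions needed to state the theorems. In particular, we prove that $N^D_{\mathcal V}C$ exists. Beyond elementary category theory we use only the classical **Eilenberg–Zilber lemma**: every simplex of a simplicial set is uniquely of the form $y\sigma$, with $y$ non-degenerate and $\sigma$ a monotone surjection.

## 2. Cuts

A *necklace* is a wedge $T=\Delta^{n_1}\vee\dots\vee\Delta^{n_r}$ of simplices of positive dimension, its *beads*, glued end to end. The empty wedge is $\Delta^0$. The vertices are $0,\dots,n$, where $n=\sum n_i$ is the *length*. The set $J_T$ of *joints* consists of $0$, $n$ and the gluing points.

Necklace maps are simplicial maps preserving both endpoints. Equivalently, a map $T\to U$ is a monotone, endpoint-preserving map $f$ of vertices with $J_U\subseteq f(J_T)$. The wedge makes $\mathrm{Nec}$ monoidal. We call a necklace map $\Delta^m\to\Delta^n$ a *simplex map*. The *active surjections* are the wedges of surjective simplex maps.

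For vertices $i\le j$, let $T_{ij}$ be the necklace formed by the part of $T$ between $i$ and $j$. A map $f:T\to U$ restricts to maps $f_{ij}:T_{ij}\to U_{f(i)f(j)}$. Restriction is compatible with identities, composition and further restriction.

The *cut* at a vertex $k$ is the inclusion
$$\nu_k:\ T|k:=T_{0k}\vee T_{kn}\longrightarrow T .$$
Thus $T|k$ is $T$ with $k$ added to its joints. Cuts commute with each other, and $\nu_k$ is the identity if $k$ is already a joint. Comparing maps on vertices gives the **cut identity**
$$f\,\nu_k=\nu_{f(k)}\,(f_{0k}\vee f_{kn}).\tag{1}$$

**Lemma 1.** *If a class of necklace maps is closed under composition and wedges, and contains the simplex maps and the cuts of simplices, then it contains every necklace map.*

*Proof.* The class contains every cut, since a cut is a wedge of identities of simplices with a cut of a simplex. Given $f:T\to U$, induct on the length $n$ of $T$. If $T$ is a simplex, so is $U$. Otherwise $T$ has a joint $0<k<n$, and (1) reads $f=\nu_{f(k)}(f_{0k}\vee f_{kn})$. ∎

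## 3. Maps into the nerve

Fix a colax monoidal $D$ and a $\mathcal W$-category $C$. We write composition in $C$ in diagrammatic order and suppress associativity and unit constraints.

For $s:DT\to C(a,b)$ and $t:DU\to C(b,c)$, let $s*t$ be the composite
$$D(T\vee U)\to DT\otimes DU\xrightarrow{s\otimes t}C(a,b)\otimes C(b,c)\to C(a,c).$$
This product is associative, with units $1_a:D\Delta^0\to I_{\mathcal W}\to C(a,a)$. Writing $f^*s=s\circ Df$, we have $(f\vee g)^*(s*t)=f^*s*g^*t$.

An $n$-simplex of $N^DC$ consists of objects $c_0,\dots,c_n$ and maps $h_{ij}:D\Delta^{j-i}\to C(c_i,c_j)$, for $i\le j$, such that
$$h_{ii}=1_{c_i},\qquad \nu_{j-i}^*h_{ik}=h_{ij}*h_{jk}\quad(i\le j\le k).\tag{2}$$
A monotone map $\theta:[m]\to[n]$ acts by $(\theta^*h)_{ij}=\theta_{ij}^*h_{\theta(i)\theta(j)}$, where $\theta_{ij}:\Delta^{j-i}\to\Delta^{\theta(j)-\theta(i)}$ is its restriction. This action preserves (2), by (1).

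A *twisting* from a simplicial set $K$ to $C$ consists of a function $u:K_0\to\mathrm{Ob}\,C$ and a map $\tau(x):DT\to C(ua,ub)$ for each necklace $x:T\to K$ from $a$ to $b$. We require:

- **multiplicativity:** $\tau(a)=1_{ua}$ for vertices $a$, and $\tau(x\vee y)=\tau(x)*\tau(y)$;
- **naturality:** $\tau(xf)=f^*\tau(x)$ for all necklace maps $f$.

Let $\mathrm{Tw}(K,C)$ be the set of twistings.

**Proposition 2.** *There is a bijection $\mathrm{Tw}(K,C)\cong\mathrm{SSet}(K,N^DC)$, natural in $K$, $C$ and $D$.*

*Proof.* Given $u$, a multiplicative family is freely determined by its values on simplices of positive dimension. The maps $f$ for which it is natural are closed under composition and wedges. By Lemma 1, a twisting therefore amounts to a choice of $\tau(x)$ for all simplices $x:\Delta^n\to K$ such that
$$\tau(a)=1_{ua},\qquad \nu_k^*\tau(x)=\tau(x_{0k})*\tau(x_{kn}),\qquad \tau(xf)=f^*\tau(x)\ \text{ for simplex maps }f.\tag{3}$$
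Here $x_{ij}$ is the face of $x$ on the vertices $i,\dots,j$.

Given such a $\tau$, put $\varphi(x)_{ij}=\tau(x_{ij})$. The first two equations of (3) say that $\varphi(x)$ satisfies (2). The third makes $\varphi$ simplicial, because $(x\theta)_{ij}=x_{\theta(i)\theta(j)}\,\theta_{ij}$.

Conversely, given a simplicial map $\varphi$, put $\tau(x)=\varphi(x)_{0n}$. Compatibility of $\varphi$ with inclusions of intervals gives $\varphi(x)_{ij}=\tau(x_{ij})$. Then (2), together with compatibility with simplex maps, gives (3). These constructions are natural and mutually inverse. ∎

## 4. Proof of Theorem A

### The functor $\Phi$

Let $D$ be strong monoidal. The $\mathcal W$-category $\Phi(D)^n$ has objects $0,\dots,n$. Its hom-object from $i$ to $j$ is $D\Delta^{j-i}$ if $i\le j$, and is initial otherwise. Its identities are $I_{\mathcal W}\cong D\Delta^0$, and its composition is
$$D\Delta^{j-i}\otimes D\Delta^{k-j}\cong D(\Delta^{j-i}\vee\Delta^{k-j})\xrightarrow{D\nu_{j-i}}D\Delta^{k-i}.$$
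A monotone map $\theta$ acts on hom-objects by $D\theta_{ij}$, and this is a $\mathcal W$-functor by (1). A monoidal transformation acts by its components at simplices. Equations (2) say exactly that $h$ is a $\mathcal W$-functor $\Phi(D)^n\to C$. Hence $N^DC=\mathcal W\mathrm{Cat}(\Phi(D)^\bullet,C)$.

To see that $\Phi$ is fully faithful, let $\beta:\Phi(D)\to\Phi(E)$ be natural. Naturality for inclusions of vertices and intervals shows that $\beta^n$ fixes objects and that $\beta^n_{ij}=\alpha_{j-i}$, where $\alpha_n:=\beta^n_{0n}$. The only possible monoidal preimage of $\beta$ is therefore
$$\alpha_T=\alpha_{n_1}\otimes\dots\otimes\alpha_{n_r}\qquad(T=\Delta^{n_1}\vee\dots\vee\Delta^{n_r}).$$
For $r=0$ this agrees with $\alpha_0$, since $\beta^0$ preserves the identity. The family $\alpha$ is monoidal by construction. It is natural for simplex maps because $\beta$ is natural, and for cuts of simplices because each $\beta^n$ preserves composition. By Lemma 1 it is natural, and $\Phi(\alpha)=\beta$.

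### Definition of the enriched nerve

For a set $S$, the category $\mathcal V^{S\times S}$ of *quivers* is monoidal under $(P\otimes Q)(a,c)=\coprod_bP(a,b)\otimes Q(b,c)$.

A *necklace category* with object set $S$ is a lax monoidal functor $A:\mathrm{Nec}^{op}\to\mathcal V^{S\times S}$. Explicitly, it consists of presheaves $A_\bullet(a,b)$ with natural, associative, unital products $A_T(a,b)\otimes A_U(b,c)\to A_{T\vee U}(a,c)$. A morphism $A\to A'$ is a function $u$ on objects together with natural maps $A_T(a,b)\to A'_T(ua,ub)$ preserving products and units. We write $f^*=A(f)$ and $A_n=A_{\Delta^n}$.

A *templicial object* is a necklace category $X$ that is strong monoidal. This is the necklace form of the definition [LM, Construction 3.9]; compare [GKT, Proposition 3.10]. The original form records only the $X_n$, the simplex maps, and the comultiplications $\mu_{k,l}=\nu_k^*:X_{k+l}\to X_k\otimes X_l$. One recovers $X_T$ as the tensor product over the beads, and the two notions of morphism agree by Lemma 1.

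A simplicial set $K$ gives a templicial object $(\tilde FK)_T(a,b)=F(K_T(a,b))$, where $K_T(a,b)$ is the set of maps $T\to K$ from $a$ to $b$. The underlying simplicial set of $X$ is $(\tilde UX)_n=\mathrm{Hom}(\tilde F\Delta^n,X)$.

The formula for $*$, read on hom-objects, defines a necklace category
$$[D,C]_T(a,b)=[DT,C(a,b)].$$
By definition [M, Construction 4.3], $N^D_{\mathcal V}C$ is its coreflection into templicial objects. That is,
$$\mathrm{Hom}(X,N^D_{\mathcal V}C)\cong\mathrm{Hom}(X,[D,C])$$
naturally in the templicial object $X$. Existence is proved in §6.

### The lift

By the definition of $F$, a morphism $\tilde FK\to[D,C]$ is exactly a twisting. Proposition 2 now gives
$$(\tilde UN^D_{\mathcal V}C)_n\cong\mathrm{Hom}(\tilde F\Delta^n,[D,C])=\mathrm{Tw}(\Delta^n,C)\cong(N^DC)_n ,$$
naturally in $[n]$, $C$ and $D$. ∎

## 5. Proof of Theorem B

For vertices $a,b$ of $K$, put
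$$L(a,b)=\operatorname*{colim}_{x:T\to K}DT,$$
the colimit over necklaces from $a$ to $b$. Since $\otimes$ preserves colimits in each variable, concatenation of necklaces and the isomorphisms $DT\otimes DU\cong D(T\vee U)$ make $L$ a $\mathcal W$-category. Its identities come from the necklaces $\Delta^0\to K$.

A family of maps $L(a,b)\to C(ua,ub)$ is a natural family $\tau(x)$. It is a $\mathcal W$-functor exactly when $\tau$ is multiplicative. Thus $\mathcal W\mathrm{Cat}(L,C)=\mathrm{Tw}(K,C)$, and Proposition 2 gives $L\cong L^D(K)$.

For a presheaf of sets $P$ and a functor $G$ to $\mathcal E$ on the same small category, write $P\star G=\operatorname{colim}_{T,\,x\in P(T)}GT$. The functor $-\star G$ preserves colimits and sends the presheaf represented by $T$ to $GT$. We have
$$P\star\mathrm{Lan}_\iota D'\cong(P\iota)\star D'.$$
Indeed, both sides preserve colimits in $P$, and on representables this is the pointwise formula for $\mathrm{Lan}_\iota D'$.

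Take $P=K_\bullet(a,b)$. Apply the Eilenberg–Zilber lemma to each bead, discarding beads that collapse to a vertex. Every $x:T\to K$ then factors uniquely as an active surjection $T\to U$ followed by some $y\in K^{nd}_U(a,b)$. In other words, the natural map
$$\coprod_{U,\,y}\mathrm{Nec}_-(-,U)\longrightarrow P\iota$$
is an isomorphism. Therefore
$$\pi L(a,b)\cong P\star\pi D\cong(P\iota)\star D'\cong\coprod_{U,\,y}D'U.\qquad∎$$

## 6. Existence of the enriched nerve

We construct the nerve over $\mathrm{Nec}$ and over $\overline{\mathrm{Nec}}$ at the same time.

The category $\overline{\mathrm{Nec}}$ has necklaces as objects. A morphism $T\to U$ is a pair $(f,J)$, where $f$ is a monotone, endpoint-preserving map of vertices and $J$ is a set of vertices of $U$ containing $J_U\cup f(J_T)$. Composition is
$$(g,J')(f,J)=(gf,\,J'\cup g(J)),$$
and wedges are formed by concatenation. The pairs with $J=f(J_T)$ form $\mathrm{Nec}$.

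Define $(f,J)_{ij}$ by restricting $f$ and taking the set $\{f(i),f(j)\}\cup(J\cap[f(i),f(j)])$. By monotonicity, restriction is again compatible with identities, composition and further restriction. The cut identity (1) still holds, since both sides equal $(f,J\cup\{f(k)\})$.

**Proposition 3.** *Let $\mathcal N$ be $\mathrm{Nec}$ or $\overline{\mathrm{Nec}}$, and let $A:\mathcal N^{op}\to\mathcal V^{S\times S}$ be lax monoidal. There are a strong monoidal functor $Y:\mathcal N^{op}\to\mathcal V^{S\times S}$ and a monoidal transformation $\varepsilon:Y\to A$ with the following gluing property.*

> **(G)** *Let $T$ have length $n\ge1$. Suppose that $z:Q\to A_T$ and $y_k:Q\to Y_{T|k}$, for $0<k<n$, satisfy $\varepsilon y_k=\nu_k^*z$ and $\nu_l^*y_k=\nu_k^*y_l$. Then there is a unique $y:Q\to Y_T$ with $\varepsilon y=z$ and $\nu_k^*y=y_k$.*

*For any such pair $(Y,\varepsilon)$, every morphism $X\to A$ from a strong monoidal $X$, on any object set, factors uniquely through $\varepsilon$.*

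Property (G) describes $Y_T$ as a limit of quivers. It therefore also holds in each component $(a,b)$, with $Q\in\mathcal V$.

*Proof.* **Step 1: objects and cuts.** We define $Y_n$, $\varepsilon:Y_n\to A_n$ and the cuts of $Y_n$ by recursion on $n$. Once they are defined for the beads of $T$, we let $Y_T$ be the tensor product over the beads. On $Y_T$, the map $\varepsilon$ is the product of the maps for the beads. The cut $\nu_k^*$ acts on the bead containing $k$, and is the identity if $k$ is a joint. In particular, $Y_0$ is the unit quiver and $\varepsilon:Y_0\to A_0$ is the unit of $A$.

For $n\ge1$, let $Y_n$ be the limit of the finite diagram
$$A_n\xrightarrow{\nu_k^*}A_{\Delta^n|k}\xleftarrow{\ \varepsilon\ }Y_{\Delta^n|k}\xrightarrow{\nu_l^*}Y_{\Delta^n|k|l}=Y_{\Delta^n|l|k}\qquad(0<k,l<n,\ k\ne l).$$
The terms involving $Y$ have only smaller beads. Define $\varepsilon$ and $\nu_k^*$ on $Y_n$ to be the projections.

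Cuts then commute with each other and with $\varepsilon$, and (G) holds for simplices. If $T$ has a joint $0<j<n$, then $\nu_j^*$ is the identity, and (G) holds with $y=y_j$.

**Step 2: all operators.** For $f:T\to U$ in $\mathcal N$, define $f^*:Y_U\to Y_T$ by recursion on the length $n$ of $T$. If $n=0$, then $f$ is the identity and we put $f^*=\mathrm{id}$. Otherwise let $f^*$ be the unique solution of
$$\varepsilon f^*=f^*\varepsilon,\qquad \nu_k^*f^*=(f_{0k}^*\otimes f_{kn}^*)\,\nu_{f(k)}^*\quad(0<k<n),\tag{4}$$
where the cuts are those of Step 1.

To see that (G) applies, call the right-hand sides $z$ and $y_k$. By (1), and by (4) for shorter necklaces,
$$\varepsilon y_k=(f_{0k}\vee f_{kn})^*\nu_{f(k)}^*\varepsilon=\nu_k^*z,$$
$$\nu_l^*y_k=(f_{0k}^*\otimes f_{kl}^*\otimes f_{ln}^*)\,\nu_{f(l)}^*\nu_{f(k)}^*=\nu_k^*y_l\qquad(k<l).$$
Note that (4) holds trivially for $k=0$ and $k=n$ as well.

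By induction on length, the identity solves the equations defining $\mathrm{id}^*$. Likewise $f^*g^*$ solves the equations defining $(gf)^*$: we have $\varepsilon f^*g^*=(gf)^*\varepsilon$ and
$$\nu_k^*f^*g^*=(f_{0k}^*\otimes f_{kn}^*)\,\nu_{f(k)}^*g^*=\big((gf)_{0k}^*\otimes(gf)_{kn}^*\big)\,\nu_{gf(k)}^* .$$
So $Y$ is a functor and $\varepsilon$ is natural. Equation (4) for $f\vee g$ at the wedge point says that $(f\vee g)^*=f^*\otimes g^*$, so $Y$ is strong monoidal. Equation (4) for $f=\nu_k$ at the vertex $k$ says that $Y(\nu_k)$ is the cut of Step 1.

**Step 3: the universal property.** We use only (G) and (1), and work componentwise. Let $\tau:X\to A$ be a morphism with $X$ strong monoidal. A multiplicative family $\sigma:X\to Y$ with the same map on objects is freely determined by its components $\sigma_n$, $n\ge1$. A lift of $\tau$ must satisfy
$$\varepsilon\sigma_n=\tau_n,\qquad \nu_k^*\sigma_n=\sigma_{\Delta^n|k}\,\nu_k^*\quad(0<k<n).$$
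Suppose these equations are solved below $n$. On necklaces with smaller beads, $\sigma$ then lifts $\tau$ and commutes with cuts. The right-hand sides therefore satisfy the hypotheses of (G), which gives a unique $\sigma_n$.

It remains to show that $\sigma f^*=f^*\sigma$ for every $f:T\to U$. Induct on the length $n$ of $T$, the case $n=0$ being trivial. The two maps agree after $\varepsilon$, since $\tau$ is natural. For $0<k<n$, identity (1), multiplicativity and induction give
$$\nu_k^*\sigma f^*=\sigma\,(f_{0k}\vee f_{kn})^*\nu_{f(k)}^*=(f_{0k}\vee f_{kn})^*\nu_{f(k)}^*\,\sigma=\nu_k^*f^*\sigma .$$
Uniqueness in (G) finishes the proof. ∎

Taking $\mathcal N=\mathrm{Nec}$ and $A=[D,C]$ gives $Y=N^D_{\mathcal V}C$.

## 7. Proof of Theorem C

### Horns

Let $P:\mathrm{Nec}^{op}\to\mathcal V$ and $0<j<n$. An *element* of $P_T$ is a map $I\to P_T$. An *inner horn* in $P$ is a family of elements $x_g$ of $P_T$, indexed by the necklace maps $g:T\to\Delta^n$ that land in $\Lambda^n_j$, such that $x_{gf}=f^*x_g$. A *filler* is an element $x$ of $P_n$ with $g^*x=x_g$ for all such $g$.

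A templicial object $Y$ is a *quasi-category in $\mathcal V$* if every inner horn in every $Y_\bullet(a,b)$ has a filler. The hypothesis of C(1) says exactly that inner horns in $[D,C]_\bullet(a,b)$ have fillers.

Let $Y=N^D_{\mathcal V}C$, let $(x_g)$ be an inner horn in $Y_\bullet(a,b)$, and let $z$ fill $(\varepsilon x_g)$. For $0<k<n$ the cut $\nu_k$ of $\Delta^n$ lands in $\Lambda^n_j$, because its beads lie in the faces opposite $n$ and $0$. By (G), there is an element $y$ of $Y_n(a,b)$ with $\varepsilon y=z$ and $\nu_k^*y=x_{\nu_k}$.

We claim that $g^*y=x_g$ for all $g$. The image of $g$ is a necklace in $\Lambda^n_j$ through which $g$ factors, so we may assume that $g$ is injective. Let $m\ge1$ be the length of its source. The two elements agree after $\varepsilon$. For $0<k<m$ we have $0<g(k)<n$, so (1) gives
$$\nu_k^*g^*y=(g_{0k}\vee g_{km})^*x_{\nu_{g(k)}}=x_{g\nu_k}=\nu_k^*x_g .$$
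The claim follows from uniqueness in (G).

For the ordinary nerve, a map $\Lambda^n_j\to N^DC$ is a twisting $\tau$. Its values on necklaces from $0$ to $n$ form an inner horn. Let $h_{0n}$ be a filler, and for $(i,k)\ne(0,n)$ let $h_{ik}$ be the value of $\tau$ on the face $\{i,\dots,k\}$. Then $h$ satisfies (2), by the twisting equations and $\nu_k^*h_{0n}=\tau(\nu_k)$ for $0<k<n$. For each simplex $\theta:[m]\to[n]$ of the horn, $\theta_{0m}^*h_{\theta(0)\theta(m)}=\tau(\theta)$. By Proposition 2, $h$ extends the given map. This proves C(1).

### Frobenius structures

A *Frobenius structure* [LM2] on $Y$ is a family of associative, unital products $Z^{r,s}:Y_r\otimes Y_s\to Y_{r+s}$, natural for simplex maps, such that for $k+l=r+s$,
$$\mu_{k,l}Z^{r,s}=\begin{cases}(Z^{r,k-r}\otimes1)(1\otimes\mu_{k-r,l})&\text{if }r\le k,\\ (1\otimes Z^{r-k,s})(\mu_{k,r-k}\otimes1)&\text{if }r\ge k.\end{cases}\tag{5}$$

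If $D$ extends to $\overline{\mathrm{Nec}}$, so does $[D,C]$. Apply Proposition 3 over $\overline{\mathrm{Nec}}$. Property (G) mentions only cuts, so the restriction of $Y$ to $\mathrm{Nec}$ is $N^D_{\mathcal V}C$. Put $Z^{r,s}=\zeta_{r,s}^*$, where
$$\zeta_{r,s}=(\mathrm{id},\{0,r,r+s\}):\Delta^{r+s}\to\Delta^r\vee\Delta^s .$$
Every axiom already holds in $\overline{\mathrm{Nec}}$.

- The maps $\zeta_{0,s}$ and $\zeta_{r,0}$ are identities.
- Both sides of the associative law are $(\mathrm{id},\{0,r,r+s,r+s+t\})$.
- For simplex maps $f:\Delta^r\to\Delta^{r'}$ and $g:\Delta^s\to\Delta^{s'}$, both sides of the naturality law are the concatenation of $f$ and $g$, with the set $\{0,r',r'+s'\}$.
- Equation (5) is the cut identity (1) for $\zeta_{r,s}$ at $k$.

By the universal property over $\overline{\mathrm{Nec}}$, the map induced by a $\mathcal W$-functor commutes with every $\zeta_{r,s}^*$. This proves C(2). ∎

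## Appendix. The templicial form of Theorem B

For completeness we also prove the variant [M, Theorem 4.15]. It is not used above, and here the argument is close to that of [M].

Let $X$ be a templicial object, and let $X_n^{deg}$ be the colimit of the $X_k$ over the non-identity surjections $[n]\to[k]$. Suppose that $X$ *has non-degenerate simplices*, meaning that each canonical map $X_n^{deg}\to X_n$ is a coprojection $X_n^{deg}\to X_n^{deg}\amalg X_n^{nd}$. Let $X^{nd}_T$ be the tensor product of the $X^{nd}_{n_i}$ over the beads of $T$.

**Theorem B′.** *Assume (T) and let $D$ be strong monoidal. Then $N^D_{\mathcal V}$ has a left adjoint $L^D_{\mathcal V}$. If the $\mathcal V$-functor $\pi:\mathcal W\to\mathcal V$ preserves colimits and tensors, and $\pi D\cong\mathrm{Lan}_\iota D'$, then for $X$ as above,*
$$\pi\big(L^D_{\mathcal V}(X)(a,b)\big)\cong\coprod_U X^{nd}_U(a,b)\otimes D'U .$$

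*Proof.* For any templicial object $X$, put $L(a,b)=\int^TX_T(a,b)\cdot DT$. By (T), concatenation makes $L$ a $\mathcal W$-category, as in §5. Under the tensor–hom adjunction, $\mathcal W$-functors $L\to C$ are exactly morphisms $X\to[D,C]$. Hence $L=L^D_{\mathcal V}(X)$.

Now let $X$ have non-degenerate simplices, and regard $(X_n)$ as a presheaf on the monotone surjections. A natural map out of it, defined in degrees below $n$, is forced on $X^{deg}_n$ and can be chosen arbitrarily on $X^{nd}_n$. So this presheaf is free on the $X_n^{nd}$, and the canonical map $\coprod_{[n]\twoheadrightarrow[k]}X_k^{nd}\to X_n$ is invertible.

Put $P=X_\bullet(a,b)$. Tensoring these isomorphisms over the beads shows that $P\iota$ is the free presheaf on the objects $X^{nd}_U(a,b)$. Write $[-,-]$ also for the internal hom of $\mathcal V$. For $Q\in\mathcal V$,
$$\begin{aligned}\mathcal V(\pi L(a,b),Q)&\cong\mathrm{Nat}(\pi D,[P,Q])\cong\mathrm{Nat}(D',[P\iota,Q])\\&\cong\mathrm{Nat}(P\iota,[D',Q])\cong\prod_U\mathcal V\big(X^{nd}_U(a,b)\otimes D'U,\,Q\big).\end{aligned}$$
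The Yoneda lemma gives the result. ∎

## References

- **[B]** H.-J. Baues, *Geometry of loop spaces and the cobar construction*, Mem. Amer. Math. Soc. 25 (1980), no. 230.
- **[Br]** E. H. Brown, *Twisted tensor products, I*, Ann. of Math. 69 (1959), 223–246.
- **[DS]** D. Dugger and D. I. Spivak, *Rigidification of quasi-categories*, Algebr. Geom. Topol. 11 (2011), 225–261.
- **[GKT]** I. Gálvez-Carrillo, R. M. Kaufmann and A. Tonks, *Three Hopf algebras from number theory, physics & topology, and their common background I: operadic & simplicial aspects*, arXiv:1607.00196.
- **[LM]** W. Lowen and A. Mertens, *Enriched quasicategories and the templicial homotopy coherent nerve*, Algebr. Geom. Topol. 25 (2025), 1029–1074; arXiv:2302.02484.
- **[LM2]** W. Lowen and A. Mertens, *Frobenius templicial modules and the dg-nerve*, arXiv:2005.04778.
- **[M]** A. Mertens, *Nerves of enriched categories via necklaces*, J. London Math. Soc. 113 (2026), no. 6, e70573; arXiv:2408.10049.
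- **[RZ]** M. Rivera and M. Zeinalian, *Cubical rigidification, the cobar construction, and the based loop space*, Algebr. Geom. Topol. 18 (2018); arXiv:1612.04801.
- **[S]** A. Sukowski-Bang, *Colimits of enriched categories*, arXiv:2607.07780.
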